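\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\ppar}{\mathbin{\bindnasrepma}}
\newcommand{\eq}{\simeq_\varepsilon}
\newcommand{\eqF}{\simeq'_\varepsilon}
\newcommand{\sem}[1]{\llbracket#1\rrbracket}
\newcommand{\mk}[1]{\langle#1\rangle}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Idl}{\mathrm{Idl}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\pf}{\noindent\textsc{Proof:} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\finex}{\hfill$\diamond$\medskip}

\newtheorem{Def}{Definition}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}

\title{Second-order Type Isomorphisms\\ through Posets of Continuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
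De Lataillade proved, by game semantics, that sixteen equations
axiomatize type isomorphism in the call-by-name second-order
$\lambda\mu$-calculus with disjunction. We give a short and
self-contained proof of this theorem.

We use the ordinary continuation semantics with two answers, modified
in one place: a type argument carries a mark, taken from a finite poset
with a prime number of minimal elements. A type can then be recovered,
up to the equations, from the order on its domain, by counting the
minimal elements in each connected component of its poset of
continuations. No analysis of invertible terms or strategies is
needed. Di Cosmo's theorem for system~F follows by the same argument.

\medskip\noindent
\textit{Key words:} Type Isomorphisms, Second-order
$\lambda\mu$-calculus, Continuation Semantics, Domains
\end{abstract}

\section{Introduction}

\paragraph{Denotational semantics.}
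A model can show that certain programs do not exist. If types denote
posets and programs denote monotone maps, there is no invertible
program between two types whose posets have different shapes. This
article builds a model of a second-order calculus in which that remark
separates every pair of non-isomorphic types.

\paragraph{Type isomorphisms.}
We write $A\simeq B$ when there are mutually inverse terms of types
$A\to B$ and $B\to A$. The problem is to axiomatize this relation. For
simple types with products, Soloviev did so by counting in finite
sets~\cite{Sol}. Di Cosmo treated system~F through a study of its
invertible terms~\cite{DC}; see~\cite{Alt} for a recent proof of this
syntactic kind, for simple types. Laurent used games to treat
propositional classical logic~\cite{Lau05}, and later first-order
classical logic~\cite{Lau10}.

\paragraph{The $\lambda\mu2$-calculus.}
Our language is Parigot's $\lambda\mu$-calculus~\cite{Par} in
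call-by-name, with Selinger's disjunction~\cite{Sel} and Church-style
second-order quantification. Let $\eq$ be the congruence on types
generated by Figure~\ref{eqs}. The theorem we reprove, due to de
Lataillade~\cite{dL}, is that $A\simeq B$ if and only if $A\eq B$.

\begin{figure}[ht]
\[
\begin{array}{rl@{\qquad}rl}
(1)& A\times B\eq B\times A &
(9)& \forall X.\top\eq\top\\
(2)& A\times(B\times C)\eq(A\times B)\times C &
(10)& A\ppar B\eq B\ppar A\\
(3)& A\times\top\eq A &
(11)& A\ppar(B\ppar C)\eq(A\ppar B)\ppar C\\
(4)& A\to(B\to C)\eq(A\times B)\to C &
(12)& \bot\ppar A\eq A\\
(5)& \top\to A\eq A &
(13)& \top\ppar A\eq\top\\
(6)& A\to\top\eq\top &
(14)& (A\times B)\ppar C\eq(A\ppar C)\times(B\ppar C)\\
(7)& \forall X.\forall Y.A\eq\forall Y.\forall X.A &
(15)& (A\to B)\ppar C\eq A\to(B\ppar C)\\
(8)& \forall X.(A\times B)\eq(\forall X.A)\times(\forall X.B) &
(16)& A\ppar\forall X.B\eq\forall X.(A\ppar B)
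\end{array}
\]
\caption{The equations of $\eq$. In (16), $X$ is not free in $A$.}
\label{eqs}
\end{figure}

\paragraph{The proof by games.}
The only earlier proof that we know is that of~\cite{dL}. It introduces
control hyperdoctrines, and builds one from polymorphic arenas and
innocent strategies. That model makes $\forall X.\bot$ and
$\forall X.\forall Y.\bot$ isomorphic, because there are as many types
as pairs of types. A submodel of uniform strategies is therefore
constructed, and the plays of an invertible uniform strategy are
analysed to extract an isomorphism of arenas.

\paragraph{The model.}
We give each type $A$ a poset $K_A$ of continuations. A term of type
$A$ denotes an element of the lattice $D_A$ of continuous maps from
$K_A$ to $\two=\{0<1\}$. The ingredients are known. The continuation
semantics is that of~\cite{HS,SR,Sel}. A continuation for
$\forall X.A$ is a type paired with a continuation, as in the
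translations of Fujita and Hasegawa~\cite{Fuj,Has}. The domains are
built from preorders of finite tokens, like the webbed models of
system~F~\cite{BB}, and $K_A$ is recovered from $D_A$ by Birkhoff's
argument~\cite{Bir}.

\paragraph{Marks.}
This model would also confuse $\forall X.\bot$ with
$\forall X.\forall Y.\bot$. We repair it in the objects and leave the
maps unrestricted. Each type $C$ receives its own prime $p_C$, and an
instantiation by $C$ contributes to $K_A$ a factor with $p_C$ minimal
elements. The number of minimal elements of a connected component of
$K_A$ then tells which instantiations led to it. In particular we can
recognize the components where the outer quantifiers were instantiated
by distinct fresh variables, and an induction on these gives
\[
A\simeq B\iff D_A\cong D_B\iff A\eq B ,
\]
where $\cong$ is isomorphism of posets. The marks and this way of
reading a type from its domain are, to our knowledge, new. Counting in
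a model goes back to~\cite{Sol}, and our canonical forms are those
of~\cite{DC,dL}.

The proof uses no result of~\cite{dL}, and neither normalization nor
confluence. It assumes unique factorization of integers and one
textbook fact~\cite{AJ}: directed-complete posets and continuous maps
form a cartesian closed category, whose sums are the disjoint unions.

\section{The second-order $\lambda\mu$-calculus}

\subsection{Terms and equations}

We recall the calculus of~\cite{dL}. Types are built on a countably
infinite set of variables:
\[
A::=\top\mid\bot\mid X\mid A\times A\mid A\to A\mid A\ppar A\mid\forall X.A .
\]
Types and terms are taken up to renaming of bound variables, which are
always chosen fresh. A \textbf{context} $\Theta$ declares finitely many
type variables $X$, term variables $x:A$ and \textbf{names} $\alpha:A$.
We write $\Theta\vdash t:A$ for the sequent
$\vec X;\Gamma\vdash t:A\mid\Delta$ of~\cite{dL}; every type variable
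free in it must be declared in $\Theta$. The typing rules are:
\begin{gather*}
\frac{(x:A)\in\Theta}{\Theta\vdash x:A}\qquad
\frac{}{\Theta\vdash\star:\top}\qquad
\frac{\Theta\vdash t_1:A_1\quad\Theta\vdash t_2:A_2}
     {\Theta\vdash(t_1,t_2):A_1\times A_2}\qquad
\frac{\Theta\vdash t:A_1\times A_2}{\Theta\vdash\pi_it:A_i}\\[1ex]
\frac{\Theta,x:A\vdash t:B}{\Theta\vdash\lambda x^A.t:A\to B}\qquad
\frac{\Theta\vdash t:A\to B\quad\Theta\vdash u:A}{\Theta\vdash tu:B}\\[1ex]
\frac{\Theta,X\vdash t:A\quad X\notin\Theta}
     {\Theta\vdash\Lambda X.t:\forall X.A}\qquad
\frac{\Theta\vdash t:\forall X.A}{\Theta\vdash t\{B\}:A[B/X]}\\[1ex]
\frac{\Theta,\alpha:A\vdash t:\bot}{\Theta\vdash\mu\alpha^A.t:A}\qquad
\frac{\Theta\vdash t:A\quad(\alpha:A)\in\Theta}
     {\Theta\vdash[\alpha]t:\bot}\\[1ex]
\frac{\Theta,\alpha:A,\beta:B\vdash t:\bot}
     {\Theta\vdash\mu(\alpha^A,\beta^B).t:A\ppar B}\qquad
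\frac{\Theta\vdash t:A\ppar B\quad(\alpha:A),(\beta:B)\in\Theta}
     {\Theta\vdash[\alpha,\beta]t:\bot}
\end{gather*}
From now on the types on binders are left implicit. Equality of terms,
in a given context and at a given type, is the congruence generated by
the well-typed instances of three groups of rules.

\medskip\noindent\textbf{Computation rules:}
\begin{gather*}
\pi_i(t_1,t_2)=t_i\qquad(\lambda x.t)u=t[u/x]\qquad
(\Lambda X.t)\{B\}=t[B/X]\\
[\alpha']\mu\alpha.t=t[\alpha'/\alpha]\qquad
[\alpha',\beta']\mu(\alpha,\beta).t=t[\alpha'/\alpha,\beta'/\beta]
\end{gather*}
\textbf{Extensionality rules} ($x$, $X$, $\alpha$, $\beta$ not free in $t$):
\begin{gather*}
(\pi_1t,\pi_2t)=t\qquad\lambda x.tx=t\qquad\Lambda X.t\{X\}=t\qquad
\mu\alpha.[\alpha]t=t\qquad\mu(\alpha,\beta).[\alpha,\beta]t=t\\
t=\star\ \text{ if }t:\top\qquad\qquad
[\xi]t=t\ \text{ if the name $\xi$ has type }\bot
\end{gather*}
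\textbf{Structural rules} ($L(-)$ is one of $(-)u$, $\pi_i(-)$, $(-)\{B\}$):
\[
L(\mu\alpha.t)=\mu\beta.\,t\bigl[\,[\beta]L(-)/\alpha\,\bigr]\qquad\qquad
[\beta,\gamma]\mu\alpha.t=t\bigl[\,[\beta,\gamma](-)/\alpha\,\bigr]
\]
Here $t[R(-)/\alpha]$ is the contextual substitution of~\cite{Sel}.
Working from the inside out, it replaces each $[\alpha]s$ by
$R(s)$,\footnote{The arXiv version of~\cite{dL} prints $R([\alpha]s)$
in this clause, which is not well typed.} and each
$[\alpha_1,\alpha_2]s$ with $\alpha\in\{\alpha_1,\alpha_2\}$ by
$R(\mu\alpha.[\alpha_1,\alpha_2]s)$.

\begin{Def}[type isomorphism]
We write $A\simeq B$ if, in a context containing only type variables,
there are terms $t:A\to B$ and $u:B\to A$ with
$\lambda x.u(tx)=\lambda x.x$ and $\lambda y.t(uy)=\lambda y.y$.
\end{Def}

\subsection{Validity of the equational system}

\begin{Prop}\label{valid}
If $A\eq B$ then $A\simeq B$.
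\end{Prop}

\pf Let $[\Theta\vdash A]$ be the set of terms of type $A$ in $\Theta$,
modulo equality. The set $[\Theta\vdash\top]$ is a singleton. By the
computation and extensionality rules, each line below is a bijection.
\[
\begin{array}{l@{\quad}l@{\qquad}l@{\qquad}l}
t\text{ in}&s\text{ in}&t\mapsto&s\mapsto\\\hline
{[\Theta\vdash A\times B]}&[\Theta\vdash A]\times[\Theta\vdash B]
  &\pi_1t,\ \pi_2t&(s_1,s_2)\\
{[\Theta\vdash A\to B]}&[\Theta,x:A\vdash B]&tx&\lambda x.s\\
{[\Theta\vdash\forall X.A]}&[\Theta,X\vdash A]&t\{X\}&\Lambda X.s\\
{[\Theta,z:A\times B\vdash C]}&[\Theta,x:A,y:B\vdash C]
  &t[(x,y)/z]&s[\pi_1z/x,\pi_2z/y]\\
{[\Theta,z:\top\vdash C]}&[\Theta\vdash C]&t[\star/z]&s\\
{[\Theta\vdash A]}&[\Theta,\alpha:A\vdash\bot]&[\alpha]t&\mu\alpha.s\\
{[\Theta\vdash A\ppar B]}&[\Theta,\alpha:A,\beta:B\vdash\bot]
  &[\alpha,\beta]t&\mu(\alpha,\beta).s
\end{array}
\]
The last two lines also put $[\Theta\vdash A\ppar B]$ in bijection with
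$[\Theta,\beta:B\vdash A]$ and with $[\Theta,\alpha:A\vdash B]$. All
these maps are \emph{natural}: they commute with weakening and with
substitution for the term variables of $\Theta$.

A natural bijection $\Phi:[\Theta\vdash A]\to[\Theta\vdash B]$ gives
$A\simeq B$. Indeed, take variables $x:A$ and $y:B$, and put $f=\Phi(x)$
and $g=\Phi^{-1}(y)$. Then $g[f/y]=\Phi^{-1}(f)=x$ and
$f[g/x]=\Phi(g)=y$, so $\lambda x.f$ and $\lambda y.g$ are inverse.

Equations (1)--(3) now follow from the same laws for products of sets.
In (6), (9) and (13), the table reduces both sides to a singleton. In
the other equations it reduces both sides to the following set, where
$\Theta$ is omitted:
\[
\begin{array}{rl@{\qquad}rl}
(4)&[x:A,y:B\vdash C]&(11)&[\alpha:A,\gamma:C\vdash B]\\
(5),(12)&[\,\vdash A]&(14)&[\gamma:C\vdash A]\times[\gamma:C\vdash B]\\
(7)&[X,Y\vdash A]&(15)&[x:A,\gamma:C\vdash B]\\
(8)&[X\vdash A]\times[X\vdash B]&(16)&[X,\alpha:A\vdash B]\\
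(10)&[\alpha:A,\beta:B\vdash\bot]
\end{array}
\]
It remains to see that the equivalence relation $\simeq$ is a
congruence. If $t,u$ witness $A\simeq A'$, then $s\mapsto ts$ and
$s\mapsto s[ux'/x]$ are natural bijections
$[\Theta\vdash A]\to[\Theta\vdash A']$ and
$[\Theta,x:A\vdash C]\to[\Theta,x':A'\vdash C]$. Composing them with
the table replaces $A$ by $A'$ in any argument of any connective.\qed

\section{The continuation model}

\subsection{Marked domains}

A \textbf{dcpo} is a poset in which every directed subset has a
supremum. Directed sets are non-empty, so a dcpo may be empty and need
not have a least element. Products and spaces $[K\to K']$ of continuous
maps are ordered pointwise. In a sum, elements of different summands
are incomparable.

For $r\geq2$, let $T_r$ be the poset made of $r$ pairwise incomparable
elements and a greatest element $\infty$ above them. There are
countably many types. We can therefore choose a prime $p_C$ for each
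type $C$, open or closed, and a prime $q_X$ for each type variable $X$,
\emph{all these primes being distinct}. Put
\[
P_C=T_{p_C},\qquad Q_X=T_{q_X}.
\]

\begin{Prop}\label{domains}
There are dcpos $K_A$, one for each type $A$, with the following
properties, where $D_A$ is the complete lattice $[K_A\to\two]$.
\begin{enumerate}
\item[(i)] There are order isomorphisms
\begin{gather*}
K_\top\cong\emptyset\qquad K_\bot\cong\{*\}\qquad K_X\cong Q_X\qquad
K_{A\times B}\cong K_A+K_B\qquad K_{A\ppar B}\cong K_A\times K_B\\
K_{A\to B}\cong D_A\times K_B\qquad\qquad
K_{\forall X.A}\cong\sum_{C\text{ a type}}P_C\times K_{A[C/X]} .
\end{gather*}
\item[(ii)] If $D_A\cong D_B$ then $K_A\cong K_B$.
\end{enumerate}
\end{Prop}

\pf For a preorder $W$, let $\Up(W)$ be the set of its upward closed
subsets and $\Idl(W)$ the dcpo of its ideals (directed, downward closed
subsets), both ordered by inclusion. Let $\Fin(W)$ be the set of finite
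subsets of $W$, with $u\leq v$ when each element of $u$ is above some
element of $v$, that is, when ${\uparrow}u\subseteq{\uparrow}v$. Then
\[
[\Idl(W)\to\two]\ \cong\ \Up(W)\ \cong\ \Idl(\Fin(W)).\tag{$\dagger$}
\]
On the left, $U\in\Up(W)$ corresponds to the map that tests whether an
ideal meets $U$. The inverse sends $f$ to
$\{w\mid f({\downarrow}w)=1\}$, since an ideal is the directed union of
the principal ideals it contains. On the right, $U$ corresponds to the
ideal of its finite subsets, and the inverse takes the union of an ideal.

(i) We first find preorders $W_A$ such that
\begin{gather*}
W_\top=\emptyset\qquad W_\bot=\{*\}\qquad W_X=Q_X\qquad
W_{A\times B}=W_A+W_B\qquad W_{A\ppar B}=W_A\times W_B\\
W_{A\to B}=\Fin(W_A)\times W_B\qquad\qquad
W_{\forall X.A}=\sum_CP_C\times W_{A[C/X]} .
\end{gather*}
Let $W^0_A=\emptyset$ for every $A$, and let $W^{n+1}_A$ be the
right-hand side computed from the family $W^n$. Sums, products and
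$\Fin$ preserve inclusions of subsets with the induced preorder, and
commute with unions of increasing sequences of them. So
$W^n_A\subseteq W^{n+1}_A$ by induction on $n$, and the unions
$W_A=\bigcup_nW^n_A$ solve the equations.

Put $K_A=\Idl(W_A)$. An ideal of a sum is an ideal of one summand, an
ideal of a binary product is a product of two ideals, and an ideal of a
finite poset is principal. Moreover $\Idl(\Fin(W_A))\cong D_A$
by~$(\dagger)$. This gives all the isomorphisms.

(ii) The sets ${\uparrow}w$ are exactly the elements of $\Up(W)$ that
are not the supremum of the elements strictly below them. Indeed, an
upward closed proper subset of ${\uparrow}w$ misses $w$, while every
$U\in\Up(W)$ is the union of the ${\uparrow}w$ for $w\in U$. Under
reverse inclusion, the sets ${\uparrow}w$ form the quotient of $W$ by
its equivalence $w\leq w'\leq w$, and this quotient has the same poset
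of ideals as $W$. Hence the order on $D_A\cong\Up(W_A)$ determines
$K_A$ up to isomorphism.\qed

We fix the isomorphisms of (i) and treat them as equalities. An element
of $K_{A_1\times A_2}$ is written $(i,k)$, with $k\in K_{A_i}$.

\medskip\noindent\textbf{Example 1:} We have
$K_{\forall X.\bot}\cong\sum_CP_C$ and
$K_{\forall X.\forall Y.\bot}\cong\sum_{C,C'}P_C\times P_{C'}$. Every
summand is connected. Its number of minimal elements is a prime in the
first case, and a product of two primes in the second. Without the
posets $P_C$, both sums would be countably infinite discrete sets.\finex

\subsection{Interpretation of the calculus}

\begin{Def}[marked type, environment]
A \textbf{marked type} is a pair $c=(C,m)$ with $C$ a type and
$m\in P_C$. An \textbf{environment} $e$ for $\Theta$ gives a marked
type $e(X)$ to each type variable of $\Theta$. We write $Ae$ for the
result of substituting their first components in $A$, simultaneously.
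The environment also gives an element $e(x)\in D_{Ae}$ to each $x:A$,
and an element $e(\alpha)\in K_{Ae}$ to each $\alpha:A$.
\end{Def}

A type used as an argument denotes a marked type. A variable keeps the
mark it was given, and any other type gets the mark $\infty$:
\[
\mk{X}_e=e(X),\qquad\qquad
\mk{B}_e=(Be,\infty)\quad\text{if $B$ is not a variable.}
\]
The first component of $\mk{B}_e$ is always $Be$, so
$(A[B/X])e=A(e[X\mapsto\mk{B}_e])$. An element of $K_{(\forall X.A)e}$
is a pair $(c,k)$, with $c$ a marked type and
$k\in K_{A(e[X\mapsto c])}$.

For $\Theta\vdash t:A$ we define $\sem{t}_e\in D_{Ae}$ by
$\sem{x}_e=e(x)$, $\sem{\star}_e=$ the empty map, and:
\begin{align*}
\sem{(t_1,t_2)}_e(i,k)&=\sem{t_i}_e(k)&
\sem{\pi_it}_e(k)&=\sem{t}_e(i,k)\\
\sem{\lambda x.t}_e(d,k)&=\sem{t}_{e[x\mapsto d]}(k)&
\sem{tu}_e(k)&=\sem{t}_e(\sem{u}_e,k)\\
\sem{\Lambda X.t}_e(c,k)&=\sem{t}_{e[X\mapsto c]}(k)&
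\sem{t\{B\}}_e(k)&=\sem{t}_e(\mk{B}_e,k)\\
\sem{\mu\alpha.t}_e(k)&=\sem{t}_{e[\alpha\mapsto k]}(*)&
\sem{[\alpha]t}_e(*)&=\sem{t}_e(e(\alpha))\\
\sem{\mu(\alpha,\beta).t}_e(k,l)
  &=\sem{t}_{e[\alpha\mapsto k,\beta\mapsto l]}(*)&
\sem{[\alpha,\beta]t}_e(*)&=\sem{t}_e(e(\alpha),e(\beta))
\end{align*}
Once the first components of the $e(X)$ are fixed, environments range
over a finite product of dcpos, and $\sem{t}_e(k)$ is continuous in
$(e,k)$. This follows by induction on $t$: the mark of $\mk{B}_e$ is a
projection or a constant, and the clauses otherwise use only
projections, pairing, injections, case distinction on a sum, evaluation
and currying. In particular $\sem{t}_e$ does belong to $D_{Ae}$.

\begin{Th}[soundness]\label{sound}
If $t=u$ in the context $\Theta$, then $\sem{t}_e=\sem{u}_e$ for every
environment $e$ for $\Theta$.
\end{Th}

The proof is the usual calculation for a continuation semantics. It is
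written out in the appendix.

\begin{Cor}\label{tomodel}
If $A\simeq B$ then $D_A\cong D_B$.
\end{Cor}

\pf Let $t,u$ witness $A\simeq B$. Take $e(X)=(X,\infty)$ for all $X$
in their context, so that $Ae=A$ and $Be=B$. The maps
$f(d)=\sem{t}_e(d,-)$ from $D_A$ to $D_B$ and $g(d')=\sem{u}_e(d',-)$
from $D_B$ to $D_A$ are monotone. By soundness,
$g(f(d))=\sem{u(tx)}_{e[x\mapsto d]}=\sem{x}_{e[x\mapsto d]}=d$, and
likewise $f(g(d'))=d'$.\qed

\section{Characterization of isomorphisms}

It remains to read a type from its poset. Terms play no part in this.

\subsection{Canonical forms}

\begin{Def}[canonical form]
A \textbf{head} is a disjunction $Y_1\ppar\dots\ppar Y_k$ of variables,
not necessarily distinct; it is $\bot$ if $k=0$. A \textbf{canonical
form} is a product $F_1\times\dots\times F_r$ of factors; it is $\top$
if $r=0$. A \textbf{factor} of \textbf{arity} $n\geq0$ is a type
$\forall X_1\dots\forall X_n.(N\to H)$, where the $X_i$ are distinct,
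$N$ is a canonical form and $H$ is a head.
\end{Def}

By (12) and (15) we have $A\to B\eq(A\to\bot)\ppar B$. With (10), (14)
and (16), this gives
\begin{align}
A\to(B\times C)&\eq(A\to B)\times(A\to C),\tag{17}\\
A\to\forall X.B&\eq\forall X.(A\to B)
  \qquad\text{($X$ not free in $A$).}\tag{18}
\end{align}

\begin{Lem}\label{canon}
Every type is $\eq$-equivalent to a canonical form.
\end{Lem}

\pf By induction on the type. The type $\top$ is canonical, and (5)
gives $\bot\eq\top\to\bot$ and $X\eq\top\to X$. Now let $A=\prod_iF_i$
and $B=\prod_jG_j$ be canonical.
\begin{itemize}
\item $A\times B$ is equivalent to a canonical form by (1)--(3).
\item $\forall X.A\eq\prod_i\forall X.F_i$ by (8) and (9).
\item $A\to B\eq\prod_j(A\to G_j)$ by (6) and (17). By (18) and (4),
\[
A\to\forall\vec Y.(M\to H)\eq\forall\vec Y.((A\times M)\to H),
\]
and the first case applies to $A\times M$.
\item $A\ppar B\eq\prod_{i,j}(F_i\ppar G_j)$ by (10), (13), (14) and
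(1)--(3). By (10), (16), (15) and (4),
\[
\bigl(\forall\vec X.(N\to H)\bigr)\ppar\bigl(\forall\vec Y.(M\to H')\bigr)
\eq\forall\vec X.\forall\vec Y.((N\times M)\to(H\ppar H')).
\]
The first case applies to $N\times M$, and $H\ppar H'$ is equivalent to
a head by (10)--(12).\qed
\end{itemize}

\subsection{Isomorphisms in the model}

The \textbf{components} of a poset are the classes of the equivalence
relation generated by its order.

\begin{Def}[weight, core]
The \textbf{weight} of a poset is the cardinality of its set of minimal
elements. Its \textbf{core} is the subposet of the elements that lie
above every minimal element.
\end{Def}

An order isomorphism induces a bijection between components. It
preserves their weights, and their cores up to isomorphism. The weight
of a product is the product of the weights.

\begin{Lem}\label{core}
Let $D$ be a complete lattice, $s\geq0$ and $r_1,\dots,r_s\geq2$. The
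poset $T_{r_1}\times\dots\times T_{r_s}\times D$ is connected, has
weight $r_1\cdots r_s$, and has a core isomorphic to $D$.
\end{Lem}

\pf It has a greatest element. Its minimal elements are the tuples
$(m_1,\dots,m_s,0)$, with $0$ the least element of $D$ and all
$m_i\neq\infty$. As $r_i\geq2$, their common upper bounds are the tuples
$(\infty,\dots,\infty,d)$ with $d\in D$.\qed

Let $Z_1,Z_2,\dots$ be a sequence of distinct type variables. Relative
to this sequence, call a component \textbf{$m$-generic} if its weight is
$p_{Z_1}\cdots p_{Z_m}$ times a finite, possibly empty, product of primes
of the form $q_Y$.

\begin{Lem}\label{generic}
Let $F=\forall X_1\dots\forall X_n.(N\to H)$ be a factor. Then $K_F$ has
no $m$-generic component for $m\neq n$. It has exactly $n!$ components
that are $n$-generic, one for each bijection
$\sigma:\{X_1,\dots,X_n\}\to\{Z_1,\dots,Z_n\}$. If
$H\sigma=Y_1\ppar\dots\ppar Y_k$, the component of $\sigma$ has weight
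$p_{Z_1}\cdots p_{Z_n}q_{Y_1}\cdots q_{Y_k}$, and its core is isomorphic
to $D_{N\sigma}$.
\end{Lem}

\pf By Proposition~\ref{domains}(i),
\[
K_F\cong\sum_\sigma\bigl(P_{\sigma(X_1)}\times\dots\times P_{\sigma(X_n)}
\times D_{N\sigma}\bigr)\times K_{H\sigma},
\]
where $\sigma$ ranges over all substitutions of types for
$X_1,\dots,X_n$. The poset in parentheses is connected by
Lemma~\ref{core}. So each component of the summand $\sigma$ is the
product of this poset with a component of $K_{H\sigma}$, and its weight
is $p_{\sigma(X_1)}\cdots p_{\sigma(X_n)}$ times a cardinal.

If such a component is $m$-generic, its weight is a positive integer
divisible by each $p_{\sigma(X_i)}$, so each $\sigma(X_i)$ is one of
$Z_1,\dots,Z_m$. We may thus restrict attention to the $\sigma$ whose
values are variables. Then $H\sigma$ is a head $Y_1\ppar\dots\ppar Y_k$,
and $K_{H\sigma}\cong Q_{Y_1}\times\dots\times Q_{Y_k}$. By
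Lemma~\ref{core} the whole summand is a single component, with core
isomorphic to $D_{N\sigma}$ and weight
\[
p_{\sigma(X_1)}\cdots p_{\sigma(X_n)}\,q_{Y_1}\cdots q_{Y_k}.
\]
By unique factorization, it is $m$-generic exactly when $m=n$ and
$\sigma$ is a bijection onto $\{Z_1,\dots,Z_n\}$.\qed

\noindent\textbf{Example 2:} The types $\forall X.\forall Y.(X\to Y)$ and
$\forall X.\forall Y.(Y\to Y)$ each have one component of weight
$p_{Z_1}p_{Z_2}q_{Z_2}$, given by $X\mapsto Z_1$, $Y\mapsto Z_2$. The two
cores are $D_{Z_1}$ and $D_{Z_2}$. They are not isomorphic, since
$K_{Z_1}$ and $K_{Z_2}$ have different weights.\finex

\begin{Th}\label{read}
If $A$ and $B$ are canonical forms and $D_A\cong D_B$, then $A\eq B$.
\end{Th}

\pf By induction on the number of arrows in $A$. Write $A=\prod_iF_i$
and $B=\prod_jG_j$, and choose $Z_1,Z_2,\dots$ occurring in neither type.
Proposition~\ref{domains} gives an order isomorphism
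\[
\varphi:\ \sum_iK_{F_i}\ \cong\ K_A\ \cong\ K_B\ \cong\ \sum_jK_{G_j}.
\]
For each $n$, it induces a bijection between the $n$-generic components
of the two sides.

Suppose that $\varphi$ sends an $n$-generic component of $K_{F_i}$ to a
component of $K_{G_j}$. We claim that $F_i\eq G_j$. By
Lemma~\ref{generic} both factors have arity $n$, say
$F_i=\forall\vec X.(N\to H)$ and $G_j=\forall\vec Y.(M\to H')$, and the
two components come from bijections $\sigma$ and $\tau$ of $\vec X$ and
$\vec Y$ onto $\{Z_1,\dots,Z_n\}$.
\begin{itemize}
\item Their weights are equal. So $H\sigma$ and $H'\tau$ contain the same
variables with the same multiplicities, and $H\sigma\eq H'\tau$ by (10)
and (11).
\item Their cores are isomorphic, so $D_{N\sigma}\cong D_{M\tau}$. As
$\sigma$ and $\tau$ only rename variables, $N\sigma$ and $M\tau$ are
canonical, and $N\sigma$ has fewer arrows than $A$. By induction,
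$N\sigma\eq M\tau$.
\end{itemize}
The variables $Z_1,\dots,Z_n$ are fresh, so renaming bound variables and
using (7) proves the claim:
\[
F_i\ \eq\ \forall Z_1\dots\forall Z_n.(N\sigma\to H\sigma)
\ \eq\ \forall Z_1\dots\forall Z_n.(M\tau\to H'\tau)\ \eq\ G_j .
\]

Now fix $n$ and an $\eq$-class. Let $a$ be the number of indices $i$ such
that $F_i$ has arity $n$ and lies in this class, and let $b$ be the
corresponding number for the $G_j$. By Lemma~\ref{generic}, these factors
supply $n!\,a$ and $n!\,b$ components that are $n$-generic. By the claim,
$\varphi$ matches the first collection with the second. Hence $a=b$.
The factors of $A$ and $B$ can therefore be paired into equivalent
factors, and $A\eq B$ by (1) and (2).\qed

\subsection{Isomorphisms of types}

\begin{Th}\label{main}
For all types $A$ and $B$ of $\lambda\mu2$,
\[
A\simeq B\iff D_A\cong D_B\iff A\eq B .
\]
\end{Th}

\pf Proposition~\ref{valid} and Corollary~\ref{tomodel} give
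$A\eq B\Rightarrow A\simeq B\Rightarrow D_A\cong D_B$. Suppose
$D_A\cong D_B$, and take canonical forms $A'\eq A$ and $B'\eq B$ by
Lemma~\ref{canon}. The implications just stated give
$D_{A'}\cong D_A\cong D_B\cong D_{B'}$. So $A'\eq B'$ by
Theorem~\ref{read}, and $A\eq B$.\qed

The two corollaries of~\cite{dL} follow as well. Let $\lambda\mu2'$ be the
fragment without $\ppar$, $[\alpha,\beta]t$ and $\mu(\alpha,\beta).t$.
Removing also $[\alpha]t$ and $\mu\alpha.t$ gives system~F, with products,
$\top$ and a base type $\bot$. Let $\eqF$ be the congruence on types
without $\ppar$ generated by (1)--(9), (17) and (18). For system~F, the
next result is Di Cosmo's~\cite{DC}.

\begin{Cor}
In $\lambda\mu2'$ and in system~F, two types $A$ and $B$ are isomorphic
if and only if $A\eqF B$.
\end{Cor}

\pf The first five bijections in the proof of Proposition~\ref{valid}
exist in both fragments. They give congruence and (1)--(9) as before.
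They also reduce both sides of (17) to $[x:A\vdash B]\times[x:A\vdash C]$,
and both sides of (18) to $[X,x:A\vdash B]$.

Conversely, an isomorphism in a fragment is one in $\lambda\mu2$, so
$D_A\cong D_B$. On types without $\ppar$, Lemma~\ref{canon} uses only
$\eqF$ and produces canonical forms whose heads have at most one variable.
For such forms, the heads $H\sigma$ and $H'\tau$ in the proof of
Theorem~\ref{read} are equal, so that proof uses only (1), (2) and (7).
We conclude as in Theorem~\ref{main}.\qed

\section{Conclusion and further directions}

The lattice $D_A$ is a complete invariant of the type $A$ up to
isomorphism. All that we used about a pair of inverse terms is that they
denote inverse monotone maps. Theorem~\ref{main} therefore holds for any
extension of $\lambda\mu2$ by terms and equations that the model
interprets soundly. For instance, least fixed points in the lattices
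$D_A$ interpret a fixpoint operator, an extension also noted in~\cite{dL}.

The argument says which types are isomorphic, but it does not describe
the terms that realize the isomorphisms. It also leaves retractions
open, since a retraction of posets need not preserve weights.

\appendix

\section{Soundness of the interpretation}

We prove Theorem~\ref{sound}. By induction on terms, extending the
context and the environment by a fresh variable or name does not change
an interpretation. We use this without further mention.

For $L(-)$ equal to $(-)u$, $\pi_i(-)$ or $(-)\{B\}$, let $a_L$ be
$\sem{u}_e$, $i$ or $\mk{B}_e$ respectively. Thus
$\sem{L(s)}_e(k)=\sem{s}_e(a_L,k)$. Put $k_R=(a_L,e(\beta))$ if $R(-)$ is
$[\beta]L(-)$, and $k_R=(e(\beta),e(\gamma))$ if $R(-)$ is
$[\beta,\gamma](-)$. In both cases
\[
\sem{R(s)}_e(*)=\sem{s}_e(k_R).
\]

\begin{Lem}[substitution]\label{subst}
For well-typed substitutions, with $\alpha$ not free in $R$:
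\begin{align*}
\text{(a)}\quad\sem{t[u/x]}_e&=\sem{t}_{e[x\mapsto\sem{u}_e]}&
\text{(b)}\quad\sem{t[\alpha'/\alpha]}_e
  &=\sem{t}_{e[\alpha\mapsto e(\alpha')]}\\
\text{(c)}\quad\sem{t[B/X]}_e&=\sem{t}_{e[X\mapsto\mk{B}_e]}&
\text{(d)}\quad\sem{t[R(-)/\alpha]}_e&=\sem{t}_{e[\alpha\mapsto k_R]}
\end{align*}
\end{Lem}

\pf Each part is an induction on $t$. Let $e'$ be the environment on the
right. The induction hypothesis settles every clause of the
interpretation except those that read the modified entry of $e'$. In (a)
this is the case $t=x$, and in (b) these are the namings that involve
$\alpha$. There the two sides agree by the definition of $e'$.

In (c) the remaining case is $t=s\{C\}$, where we need
$\mk{C[B/X]}_e=\mk{C}_{e'}$. If $C=X$, both sides are $\mk{B}_e$. If $C$
is another variable, both are $e(C)$. Otherwise neither $C$ nor $C[B/X]$
is a variable, and both sides are $(Ce',\infty)$.

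In (d), write $s'=s[R(-)/\alpha]$. The name $\alpha$ is not free in $s'$,
so the induction hypothesis gives $\sem{s'}_{e'}=\sem{s'}_e=\sem{s}_{e'}$.
If $t=[\alpha]s$, then
$\sem{R(s')}_e(*)=\sem{s}_{e'}(k_R)=\sem{t}_{e'}(*)$. If
$t=[\alpha_1,\alpha_2]s$ with $\alpha\in\{\alpha_1,\alpha_2\}$, then
\[
\sem{R(\mu\alpha.[\alpha_1,\alpha_2]s')}_e(*)
=\sem{\mu\alpha.[\alpha_1,\alpha_2]s'}_e(k_R)
=\sem{[\alpha_1,\alpha_2]s'}_{e'}(*)=\sem{t}_{e'}(*),
\]
as required.\qed

\noindent\textsc{Proof of Theorem~\ref{sound}:} The interpretation is
compositional, so it suffices to check the generating rules.

\medskip\noindent\textbf{Computation rules.} Unfolding two clauses gives
$\sem{\pi_i(t_1,t_2)}_e=\sem{t_i}_e$ and
\begin{align*}
\sem{(\lambda x.t)u}_e&=\sem{t}_{e[x\mapsto\sem{u}_e]}&
\sem{[\alpha']\mu\alpha.t}_e&=\sem{t}_{e[\alpha\mapsto e(\alpha')]}\\
\sem{(\Lambda X.t)\{B\}}_e&=\sem{t}_{e[X\mapsto\mk{B}_e]}&
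\sem{[\alpha',\beta']\mu(\alpha,\beta).t}_e
  &=\sem{t}_{e[\alpha\mapsto e(\alpha'),\beta\mapsto e(\beta')]} .
\end{align*}
We conclude by Lemma~\ref{subst}(a)--(c).

\medskip\noindent\textbf{Extensionality rules.} Unfolding two clauses gives
\begin{align*}
\sem{(\pi_1t,\pi_2t)}_e(i,k)&=\sem{t}_e(i,k)&
\sem{\mu\alpha.[\alpha]t}_e(k)&=\sem{t}_e(k)\\
\sem{\lambda x.tx}_e(d,k)&=\sem{t}_e(d,k)&
\sem{\mu(\alpha,\beta).[\alpha,\beta]t}_e(k,l)&=\sem{t}_e(k,l)\\
\sem{\Lambda X.t\{X\}}_e(c,k)&=\sem{t}_e(c,k).
\end{align*}
The last line holds because a variable keeps its mark:
$\mk{X}_{e[X\mapsto c]}=c$. The rule $t=\star$ holds because $D_\top$ has
one element, and the rule $[\xi]t=t$ because $e(\xi)=*$.

\medskip\noindent\textbf{Structural rules.} Use the clauses of the
interpretation on the left and Lemma~\ref{subst}(d) on the right. At $k$,
both sides of the first rule take the value
$\sem{t}_{e[\alpha\mapsto(a_L,k)]}(*)$. At $*$, both sides of the second
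take the value $\sem{t}_{e[\alpha\mapsto(e(\beta),e(\gamma))]}(*)$.\qed

\end{document}
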